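\documentclass[final]{siamltex}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\de}{\partial}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\newtheorem{remark}[theorem]{Remark}

\title{A Rellich theorem outside thin cones and uniqueness for open waveguides of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rellich's uniqueness theorem for the Helmholtz equation is known in the exterior of a proper convex cone. We prove that, in dimension $d\ge3$, it holds in the exterior of any finite family of sufficiently thin cones, provided that no two of them point in opposite directions. Nothing is assumed inside the cones.

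Thus a network of open waveguides contained in the cones has no trapped modes, and conditions of Sommerfeld--Rellich type give uniqueness at every frequency, whether the guides are straight, bent, tapered, periodic or random. We also deduce that the acoustic, Schr\"odinger and Maxwell operators of such a network have purely absolutely continuous spectrum at positive frequencies.

Finally, we show that the hypotheses on the directions and on the dimension are both needed. In particular, a planar junction of three periodic waveguides of arbitrarily small contrast can trap an exponentially decaying mode.
\end{abstract}

\section{The problem of uniqueness for networks of open waveguides}\label{sec1}
Let $k>0$, let $B_R\subset\RR^d$ be the ball of radius $R$ about the origin, and put $A_R=B_{2R}\setminus B_R$. Rellich \cite{Re} proved that a solution of
\begin{equation}\label{free}
\Delta u+k^2u=0
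\end{equation}
in the exterior $\Omega$ of a ball vanishes if
\begin{equation}\label{decay}
\lim_{R\to\infty}\frac1R\int_{\Omega\cap A_R}|u|^2\,dx=0 .
\end{equation}
This is the reason why Sommerfeld's condition selects a single solution of
\begin{equation}\label{helm}
\Delta u+k^2n(x)^2u=f
\end{equation}
when $n=1$ outside a compact set. The radiation condition and the balance of energy give \eqref{decay} for the difference of two solutions, and Rellich's theorem does the rest. No knowledge of the scatterer is needed, since the theorem involves no boundary condition.

In an open waveguide the set $\{n\ne1\}$ is unbounded, and this scheme breaks down. For a straight planar guide, Ciraolo and Magnanini \cite{CM} split the field into guided modes and a remainder and imposed a Rellich-type condition on each part. They showed that the difference of two solutions is square integrable, and then that it vanishes, by a Fourier transform along the guide. Local defects and collinear junctions are treated by modal analysis in \cite{We,BDHC,BGH,Ha}. For networks with straight ends, Epstein and Mazzeo \cite{EM} obtained radiation conditions and uniqueness from Vasy's three-body calculus \cite{Va}. Epstein, Mazzeo, Quinn and Vasy \cite{EMQV} extended this to Maxwell's equations under a condition on group velocities, leaving open the existence of trapped modes at a discrete set of frequencies. Al Humaikani, Bonnet-Ben Dhia, Fliss and Hazard \cite{ABFH} excluded trapped modes for planar junctions of straight guides at angles of at least $\pi/2$. All these results rest on the translation invariance of the ends.

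A theory for general guides requires Rellich's theorem in the homogeneous region that surrounds them. The Fourier-analytic method of Littman \cite{Li} and H\"ormander \cite{Ho1} has been carried to the exterior of a proper cone by Murata and Shibata \cite{MS}. Square integrable solutions in a cone of vertex angle greater than $\pi$ are excluded in \cite{BFHT}, and \cite{Ve} treats a half-space under additional decay assumptions. In each case the homogeneous region contains a half-space. To our knowledge, no theorem of this kind was available when the guides leave in directions that are not confined to a hemisphere, as already happens for a symmetric Y-junction.

Our main result is Theorem \ref{teo rellich}. If $d\ge3$, then \eqref{decay} forces $u=0$ in the exterior $\Omega$ of finitely many thin cones, no two of which are opposite. The content of the cones plays no role. Theorem \ref{teo unique} draws the consequences for radiation conditions. Corollary \ref{cor ac} shows that the positive spectrum is purely absolutely continuous for arbitrary bounded perturbations supported in the cones. For such potentials, Black and Malinovitch \cite{BM} described the scattering states and their complement dynamically, without determining the spectral type. The corollary also rules out the trapped modes left open in \cite{EMQV} whenever no two ends are opposite.

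The proof has four ingredients.
(i) Each cone contributes a piece $T_j$ to the far field, and $\sum T_j=0$.
(ii) The pieces are boundary values of holomorphic functions from different sides, so they are analytic by the edge-of-the-wedge theorem.
(iii) On the complex sphere, Hartogs' phenomenon and the relation $\sum T_j=0$ enlarge the domain of all the pieces by a fixed factor. By iteration, they are entire and of exponential type. This is the main new step.
(iv) Each cone can then be replaced by a compactly supported source, and the classical division argument \cite{Li,Ho1} applies.

The theorems are stated in \S\ref{sec2} and the scheme above is carried out in \S\ref{sec3}. The spectrum is studied in \S\ref{sec4}, and \S\ref{sec5} contains the counterexamples. Opposite ends, such as those of the straight guide in \cite{CM}, are outside our theory, and \S\ref{sec5} shows that they must be. We do not discuss the existence of solutions satisfying a given radiation condition.

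\section{A Rellich theorem outside thin cones and a uniqueness theorem}\label{sec2}

\subsection{Preliminaries}\label{sec21}
Except in \S\ref{sec5}, we assume that $d\ge3$ and fix vectors $e_1,\dots,e_N$ on the unit sphere $S$ with
\begin{equation}\label{dirs}
e_j\ne\pm e_l\qquad\text{for }j\ne l .
\end{equation}
For $\delta,R_0>0$ we set
\[
C_j=C_j^\delta=\{x:\ \big|x-|x|e_j\big|\le\delta|x|\},\qquad
\Omega=\Omega_{\delta,R_0}=\{|x|>R_0\}\setminus\bigcup_{j=1}^NC_j^\delta .
\]
The expression ``$\delta$ is small'' will always mean that $\delta$ is below a positive bound \emph{depending only on} $e_1,\dots,e_N$. For small $\delta$ the $2N$ cones $\pm C_j^{8\delta}$ meet only at the origin, and $\Omega$ is connected.

We write $\hat f(\zeta)=\int e^{-ix\cdot\zeta}f(x)\,dx$ and denote the Schwartz space by $\Sch$. The dot product and the pairing $\langle\cdot,\cdot\rangle$ are bilinear. We use the classical unique continuation theorem: an $L^2_{loc}$ solution of $\Delta u+qu=0$ in $\RR^d$, with $q\in L^\infty_{loc}$, is zero if it vanishes in a nonempty open set \cite[\S17.2]{Ho2}.

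It is convenient to express the absence of a far field in weak form.

\begin{definition}
A \emph{test wave} in $\Omega$ is a function $\psi\in C^\infty(\RR^d)$ such that
\[
\supp\psi\subset\Omega,\qquad(\Delta+k^2)\psi\in\Sch,\qquad|\psi|+|\nabla\psi|=O(|x|^{(1-d)/2}).
\]
A distribution $u\in\Sch'(\RR^d)$ is \emph{non-radiating} in $\Omega$ if $\langle u,(\Delta+k^2)\psi\rangle=0$ for every test wave $\psi$.
\end{definition}

Such a $u$ solves \eqref{free} in $\Omega$, because functions in $C_0^\infty(\Omega)$ are test waves. Fix $\chi\in C_0^\infty(B_2)$ equal to $1$ near $\overline{B_1}$. For a test wave $\psi$, the function $\psi_R=\chi(x/R)\psi$ belongs to $C_0^\infty(\Omega)$ and satisfies
\begin{equation}\label{cutoff}
\begin{gathered}
(\Delta+k^2)\psi_R=\chi(x/R)(\Delta+k^2)\psi+\sigma_R,\qquad\supp\sigma_R\subset\Omega\cap A_R,\\
\|\psi_R\|_2=O(R^{1/2}),\qquad\|\sigma_R\|_2=O(R^{-1/2}).
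\end{gathered}
\end{equation}

\subsection{The radiation conditions and the main theorems}

\begin{theorem}\label{teo rellich}
Let $d\ge3$ and assume \eqref{dirs}. There is $\delta_0>0$, depending only on $e_1,\dots,e_N$, such that the following holds for all $\delta\le\delta_0$ and $k,R_0>0$. If $u$ solves \eqref{free} in $\Omega=\Omega_{\delta,R_0}$, if $\int_{\Omega\cap B_R}|u|^2dx$ grows at most polynomially in $R$, and if
\begin{equation}\label{liminf}
\liminf_{R\to\infty}\frac1R\int_{\Omega\cap A_R}|u|^2\,dx=0,
\end{equation}
then $u\equiv0$ in $\Omega$. In particular, this is so if $u\in L^2(\Omega)$.
\end{theorem}

\begin{remark}
The theorem applies around every set whose directions at infinity are finitely many, with no opposite pair. The guides may have any cross-section and any variation along their length. They may widen at a small linear rate, and several of them may share a direction. They may be penetrable or not. The theorem also says that, in such a network, every nontrivial field of polynomial growth has a far field. For instance, no bend of a fibre that changes its direction is free of radiation.
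\end{remark}

From now on $\delta\le\delta_0$ and $r=|x|$.

\begin{theorem}\label{teo unique}
Let $n^2\in L^\infty_{loc}(\RR^d)$, with $\IM n^2\ge0$ and $n=1$ in $\Omega$.

{\rm(i)} Let $u\in H^2_{loc}(\RR^d)$ solve \eqref{helm} with $f=0$. Suppose that $u$ is outgoing in $\Omega$ and that no net power enters through the cones:
\begin{equation}\label{rad1}
\lim_{R\to\infty}\frac1R\int_{A_R\cap\Omega}|\de_ru-iku|^2dx=0,\qquad
\liminf_{R\to\infty}\frac1R\IM\int_{A_R\setminus\Omega}\bar u\,\de_ru\,dx\ge0 .
\end{equation}
Then $u\equiv0$.

{\rm(ii)} Let $\cB_r$ be a measurable family of bounded operators on $L^2(\de B_r)$ with $\RE\int\bar v\,\cB_rv\,d\sigma\ge\beta\|v\|_2^2$ for all $v$ and a fixed $\beta>0$. For every $f$, at most one solution $u\in H^2_{loc}(\RR^d)$ of \eqref{helm} satisfies
\begin{equation}\label{rad2}
\lim_{R\to\infty}\frac1R\int_R^{2R}\int_{\de B_r}|\de_ru-i\cB_ru|^2\,d\sigma\,dr=0 .
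\end{equation}
\end{theorem}

\begin{remark}
Condition \eqref{rad1} involves no modes. A modal condition in the spirit of \cite{CM} is obtained from \eqref{rad2} by taking $\cB_r=k\Pi_0+\sum_l\beta_l\Pi_l$. Here the $\Pi_l$, $l\ge1$, are mutually orthogonal projections onto local guided profiles with propagation constants $\beta_l\ge k$, and $\Pi_0$ projects onto their orthogonal complement.
\end{remark}

Both theorems rest on the following result, which is proved in \S\ref{sec3}.

\begin{theorem}\label{teo dark}
Let $d\ge3$, assume \eqref{dirs}, and let $\delta$ be small. For all $k,R_0>0$, a tempered distribution that is non-radiating in $\Omega$ vanishes in $\Omega$.
\end{theorem}

\subsection{Proof of Theorems \ref{teo rellich} and \ref{teo unique}}
Let $u$ be as in Theorem \ref{teo rellich}, extended by zero, and let $\psi$ be a test wave. Then $u\in\Sch'$ and $\langle u,(\Delta+k^2)\psi_R\rangle=0$. By \eqref{cutoff} and \eqref{liminf}, $\langle u,\sigma_R\rangle\to0$ along a sequence $R\to\infty$. Hence $u$ is non-radiating, and Theorem \ref{teo dark} applies.

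Now let $u$ solve \eqref{helm} with $f=0$. Green's formula gives
\[
\IM\int_{\de B_r}\bar u\,\de_ru\,d\sigma=-k^2\int_{B_r}\IM(n^2)\,|u|^2dx\le0 .
\]
Since $k^2|u|^2\le|\de_ru-iku|^2+2k\IM(\bar u\,\de_ru)$, it follows that
\[
k^2\int_{A_R\cap\Omega}|u|^2dx\le\int_{A_R\cap\Omega}|\de_ru-iku|^2dx-2k\IM\int_{A_R\setminus\Omega}\bar u\,\de_ru\,dx .
\]
So \eqref{rad1} implies \eqref{decay}. With norms in $L^2(\de B_r)$ we also have
\[
0\ge\IM\int_{\de B_r}\bar u\,\de_ru\,d\sigma\ge\beta\|u\|_2^2-\|u\|_2\,\|\de_ru-i\cB_ru\|_2,
\]
so \eqref{rad2} implies \eqref{decay} as well. In both cases $u=0$ in $\Omega$ by Theorem \ref{teo rellich}, and $u\equiv0$ by unique continuation. This proves (i), and (ii) follows by taking the difference of two solutions.

\section{A non-radiating solution vanishes}\label{sec3}
This section contains the proof of Theorem \ref{teo dark}. By scaling we take $k=1$. In \S\ref{sec31} we split the far field into $N$ pieces. In \S\ref{sec32} we give the tool that widens their domains on the complex sphere
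\[
Q=\{\zeta\in\CC^d:\ \zeta\cdot\zeta=1\},
\]
and in \S\ref{sec33} we continue them to all of $Q$. The proof is concluded in \S\ref{sec34}.

\subsection{Splitting the far field}\label{sec31}
Choose a radial $\rho\in C_0^\infty(B_1)$ with $\hat\rho=1$ on $S$, and hence on $Q$. By the mean value property of \eqref{free}, $\rho*u=u$ at the points of $\Omega$ at distance more than $1$ from $\de\Omega$. We replace $u$ by $\rho*u$, double $\delta$ and increase $R_0$. We may thus assume that $u$ is smooth and that $|\de^\alpha u|\le C_\alpha(1+|x|)^m$ for all $\alpha$, with a fixed $m\ge0$.

The function $f=(\Delta+1)u$ vanishes in $\Omega$. So we can write
\[
f=f_1+\dots+f_N,\qquad\supp f_j\subset C_j\cup B_{R_0+1},
\]
where the $f_j$ are smooth and obey the same bounds as $u$. Put
\[
W_j=\{\zeta=\xi+i\eta\in\CC^d:\ \eta\cdot e_j<-2\delta|\eta|\}.
\]
If $x\in C_j$ and $\zeta\in W_j$, then $x\cdot\eta\le-\delta|x||\eta|$. Therefore $\hat f_j$ is holomorphic in $W_j$ and, for some $A$ and every $M$,
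\begin{equation}\label{PW}
|\hat f_j(\zeta)|\le C_M(1+|\zeta|)^{-M}(1+|\eta|^{-m-d})e^{A|\eta|},\qquad\zeta\in W_j .
\end{equation}

For $\phi\in C^\infty(S)$ let $h_\phi(x)=\int_Se^{-ix\cdot\omega}\phi(\omega)\,d\omega$. By stationary phase, all derivatives of $h_\phi$ are $O(|x|^{(1-d)/2})$, and they decrease rapidly in closed cones disjoint from $\pm\supp\phi$. Hence
\[
\langle T_j,\phi\rangle=\int f_j\,h_\phi\,dx
\]
defines a distribution $T_j$ on $S\setminus(C_j\cup-C_j)$.

Given a compact set $\Sigma\subset S$ disjoint from all the $C_j$, a \emph{cut-off for $\Sigma$ in $\Omega$} is a smooth function supported in $\Omega$ which, for large $|x|$, is homogeneous of degree $0$ and equal to $1$ in a conic neighbourhood of $\Sigma$.

\begin{lemma}\label{lem far}
{\rm(i)} $T_1+\dots+T_N=0$ wherever all the terms are defined.

{\rm(ii)} Let $\omega:\cE\to S\setminus(C_j\cup-C_j)$ be a real analytic chart, with $\cE\subset\RR^{d-1}$ open, extended holomorphically to a neighbourhood of $\overline\cE$. If $b\to0$ in $\RR^{d-1}$ in such a way that $\omega(\cE+ib)\subset W_j$, then $\hat f_j(\omega(\cdot+ib))\to T_j\circ\omega$ in $\mathcal D'(\cE)$.
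\end{lemma}

\begin{proof}
(i) Let $\supp\phi$ be disjoint from all the cones $\pm C_j$, and let $\beta$ be a cut-off for $\supp\phi\cup(-\supp\phi)$ in $\Omega$. Put $\psi=\beta h_\phi$. Then $h_\phi-\psi\in\Sch$ and $(\Delta+1)h_\phi=0$, so $\psi$ is a test wave. Since $f\psi=0$,
\[
\sum_j\langle T_j,\phi\rangle=\langle f,h_\phi-\psi\rangle=-\langle u,(\Delta+1)\psi\rangle=0 .
\]

(ii) For $\phi\in C_0^\infty(\cE)$ we have
\[
\int\hat f_j(\omega(p+ib))\phi(p)\,dp=\int f_j(x)\Big[\int e^{-ix\cdot\omega(p+ib)}\phi(p)\,dp\Big]dx .
\]
For $x\in C_j$ the exponential has modulus at most $1$. Moreover $x/|x|\ne\pm\omega(p)$, so $|\nabla_p(x\cdot\omega(p+ib))|\ge c|x|$ on $\supp\phi$ when $b$ is small. Integration by parts shows that the bracket decreases rapidly on $C_j$, uniformly in $b$. The claim follows by dominated convergence.
\end{proof}

We shall use the distribution version of the edge-of-the-wedge theorem \cite{Ru1}:

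\smallskip
\emph{Let $\cE\subset\RR^{d-1}$ be open and let $V$ be the intersection of an open convex cone with a ball about $0$. There is an open set $U\supset\cE\cup(\cE+iV)\cup(\cE-iV)$, depending only on $\cE$ and $V$, with this property. If $F^\pm$ are holomorphic in $\cE\pm iV$, and $F^\pm(\cdot\pm ib)$ have the same limit in $\mathcal D'(\cE)$ as $b\to0$ in $V$, then $F^+$ and $F^-$ have a common holomorphic extension to $U$.}
\smallskip

In particular, a function holomorphic in a wedge is determined by its boundary value.

\subsection{Widening a continuation}\label{sec32}
By \eqref{dirs}, for each $j$ there is a unit vector $v_j\perp e_j$ with $v_j\cdot e_l\ne0$ for all $l\ne j$. Since $d\ge3$, there is a unit vector $w_j$ orthogonal to $e_j$ and $v_j$. The plane $P_j$ spanned by $e_j$ and $w_j$ contains no $e_l$ with $l\ne j$. We fix $\kappa\in(0,1)$ larger than the length of the projection of $e_l$ onto $P_j$, for all $l\ne j$. Then
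\begin{equation}\label{zone}
S\cap P_j\subset Z_l:=\{\omega\in S:\ |\omega\cdot e_l|<\kappa\}\qquad(l\ne j).
\end{equation}
For small $\delta$, $T_l$ is defined on the whole zone $Z_l$.

For a given $j$, write $\zeta=ze_j+sw_j+y$, where $z,s\in\CC$ and $y$ lies in the complexification of $P_j^\perp$. On $Q$ we have $s^2=1-z^2-y\cdot y$, so $Q$ is a branched double cover of the space of the variables $(z,y)$. For $D\subset\CC$ open and $r>0$ put
\[
X_j(D,r)=\{\zeta\in Q:\ z\in D,\ |y|<r\}.
\]
A holomorphic function $F$ on the part of $Q$ that lies over an open set of points $(z,y)$ is uniquely of the form
\begin{equation}\label{comp}
F=F^{(0)}(z,y)+sF^{(1)}(z,y),
\end{equation}
with $F^{(0)},F^{(1)}$ holomorphic on that open set. Indeed, $s$ is a local coordinate on $Q$ at its zeros, so the odd part of $F$ is divisible by $s$; and holomorphic functions that are even in $s$ descend by Riemann's extension theorem. We call $F^{(0)},F^{(1)}$ the \emph{components} of $F$.

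A \emph{continuation of $T_j$} is a holomorphic function $F$ on a set $X_j(D,r)$, with $D$ convex and $0\in D$, such that $F=T_j$ on $S$ near the two points $\pm w_j$. Two continuations agree wherever both are defined, because their components agree near $(0,0)$. Moreover,
\begin{equation}\label{agree}
F=\hat f_j\quad\text{near the points }-i\sigma e_j\pm\sqrt{1+\sigma^2}\,w_j\qquad(\sigma>0,\ -i\sigma\in D).
\end{equation}
To see this, note that these points form two arcs in $W_j$ issuing from $\pm w_j$. For small $\sigma$, \eqref{agree} follows from Lemma \ref{lem far}(ii) in the chart $(z,y)$ and the uniqueness of boundary values. It then propagates along the arcs.

The next lemma is a scale-invariant form of Hartogs' phenomenon. It turns a continuation to a thin set into a continuation to a thick one.

\begin{lemma}\label{lem wide}
For each $a\in(0,1)$ there is $\delta_a>0$, depending only on $a$, such that the following holds if $\delta\le\delta_a$. Let $t\ge a$, and let $D'\subset D$ be convex open sets with
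\[
\{|z|<t\}\subset D',\qquad\diam D'\le t/a,\qquad\dist(D',\CC\setminus D)\ge at .
\]
If $T_j$ has a continuation $F$ to $X_j(D,at)$ with $|F|\le K$, then it has a continuation to $X_j(D',t/a)$ bounded by $\max\{K,Ce^{Ct}\}$. The constant $C$ depends on $u$, $\delta$ and $a$, but not on $t$, $D$, $D'$.
\end{lemma}

\begin{proof}
Let $D_0$ be the open disc with centre $-it/2$ and radius $t/4$, and $D_0'$ the concentric closed disc of radius $t/8$. Let $D''\subset D$ be the closed $at/2$-neighbourhood of $D'$. Each point of $D'$ is joined to $-it/2$ by a segment in $D'$ of length at most $t/a$. The three circles theorem, applied along a chain of discs, gives $\gamma\in(0,1)$, depending only on $a$, such that
\begin{equation}\label{three}
\sup_{D'}|h|\le\Big(\sup_{D_0'}|h|\Big)^\gamma\Big(\sup_{D''}|h|\Big)^{1-\gamma}
\end{equation}
for all $h$ holomorphic in $D$. Choose $L>1/a$ with $a^{1-\gamma}L^\gamma\ge2/a$.

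On $X_j(D_0,Lt)$ we have $\IM z<-t/4$. Since $t\ge a$, we also have $|\zeta|\le C_at$ there, with $C_a$ depending only on $a$. Hence this set lies in $W_j$ if $\delta\le\delta_a:=1/(8C_a)$, and $|\hat f_j|\le Ce^{Ct}$ on it by \eqref{PW}. By \eqref{agree}, the components of $F$ and $\hat f_j$ agree near $(-it/2,0)$, so $F=\hat f_j$ on $X_j(D_0,at)$. Thus $F$ extends to
\[
Y=X_j(D,at)\cup X_j(D_0,Lt),
\]
where it is bounded by $K'=\max\{K,Ce^{Ct}\}$.

We claim that for every $G$ holomorphic on $Y$, the restriction of $G$ to $X_j(D',at)$ extends to $X_j(D',t/a)$. Let $h$ be a component of $G$, and let $h=\sum_\nu h_\nu(z,y)$ be its expansion in homogeneous polynomials of $y$. Cauchy's inequalities give
\[
|h_\nu|\le C'\Big(\frac{2|y|}{at}\Big)^\nu\quad(z\in D''),\qquad
|h_\nu|\le C'\Big(\frac{2|y|}{Lt}\Big)^\nu\quad(z\in D_0').
\]
By \eqref{three}, $|h_\nu|\le C'(a|y|/t)^\nu$ for $z\in D'$. So the series converges locally uniformly for $z\in D'$, $|y|<t/a$, which proves the claim.

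Apply the claim to $F$ and to $G=1/(F-c)$, where $|c|>K'$. The components of $(F-c)G-1$ vanish for $|y|<at$, and so for $|y|<t/a$. Therefore the extension of $F$ omits every such value $c$, and it is bounded by $K'$.
\end{proof}

\subsection{The pieces of the far field are entire}\label{sec33}
We first obtain a continuation whose domain does not depend on $u$ or $\delta$.

\begin{lemma}\label{lem start}
There is a convex open set $D_1\supset[-\kappa,\kappa]$, depending only on $e_1,\dots,e_N$, such that for small $\delta$ each $T_j$ has a continuation to $X_j(D_1,4)$. This continuation equals $T_j$ on all of $Z_j$.
\end{lemma}

\begin{proof}
Fix $j$ and $\kappa'\in(\kappa,1)$. Consider the chart
\[
\omega(z,y)=ze_j+\sqrt{1-z^2-y\cdot y}\;w_j+y ;
\]
the other sheet, with the opposite square root, is handled in the same way. Put
\[
I_\pm=\{l\ne j:\ \pm v_j\cdot e_l>0\},\qquad b_\pm=(-\epsilon,\pm v_j).
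\]
At real points $(z,0)$ with $|z|\le\kappa'$, the derivative of $\omega$ along $b_\pm$ is $\pm v_j+O(\epsilon)$, and its product with $e_j$ is $-\epsilon$. Fix $\epsilon>0$ so small that its product with $e_l$ has the sign of $\pm v_j\cdot e_l$ for each $l\ne j$.

By continuity, there are a real set $\cE=\{|z|<\kappa',\ |y|<\epsilon'\}$ and truncated open convex cones $V_\pm$ about $b_\pm$, depending only on $e_1,\dots,e_N$, such that for small $\delta$
\[
\omega(\cE+iV_\pm)\subset W_j\cap\bigcap_{l\in I_\mp}W_l,\qquad
\omega(\cE-iV_\pm)\subset\bigcap_{l\in I_\pm}W_l ,
\]
and $\omega(\cE)$ meets none of the cones $\pm C_l$. By Lemma \ref{lem far},
\[
\sum_{l\in I_\pm}T_l=-T_j-\sum_{l\in I_\mp}T_l
\]
is a boundary value from both wedges $\cE+iV_\pm$ and $\cE-iV_\pm$. So it extends holomorphically to a neighbourhood of $\cE$ that depends only on $\cE$ and $V_\pm$. The sum of these two distributions is $-T_j$.

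Hence there is $t_1\in(0,1)$, depending only on $e_1,\dots,e_N$, such that each $T_j$ has a bounded continuation to $X_j(D,t_1)$, where $D$ is the $2t_1$-neighbourhood of $[-\kappa,\kappa]$. Let $D_1$ be the $t_1$-neighbourhood. Lemma \ref{lem wide}, with $t=t_1$ and $a=t_1/4$, gives a continuation $F$ to $X_j(D_1,4)$.

It remains to identify $F$ on $Z_j$. Consider the points
\[
\cos(\theta+i\sigma)\,e_j+\sin(\theta+i\sigma)\,w,\qquad
\theta\in(0,\pi),\ \ |\cos\theta|<\kappa,\ \ 0<\sigma<\sigma_0,\ \ w\in S\cap e_j^\perp .
\]
If $\sigma_0$ is small and $2\delta<\sqrt{1-\kappa^2}$, they lie in $W_j\cap X_j(D_1,4)$. They form a connected set, since $d\ge3$, and this set contains points of \eqref{agree}. So $F=\hat f_j$ on it. Letting $\sigma\to0$ and using Lemma \ref{lem far}(ii), we get $F=T_j$ on $Z_j$.
\end{proof}

\begin{theorem}\label{teo entire}
For small $\delta$, there are holomorphic functions $F_1,\dots,F_N$ on $Q$ such that
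\[
\sum_jF_j=0,\qquad|F_j(\zeta)|\le Ce^{C|\zeta|},\qquad F_j=\hat f_j\ \text{ on }Q\cap W_j .
\]
\end{theorem}

\begin{proof}
We start with an observation.
\begin{itemize}
\item[$(*)$] Suppose that, for each $l\ne j$, $T_l$ has a continuation $F_l$ whose domain contains $X_j(D,r)$, where $D$ is convex and $0\in D$. Then $-\sum_{l\ne j}F_l$ is a continuation of $T_j$ to $X_j(D,r)$.
\end{itemize}
Indeed, $\pm w_j\in Z_l$ by \eqref{zone}. Near these points $F_l$ agrees with the continuation of Lemma \ref{lem start}, hence with $T_l$ on $S$. So $(*)$ follows from Lemma \ref{lem far}(i).

For $t>0$ let
\[
E_t=\{\cos\theta:\ \theta\in\CC,\ |\sinh\IM\theta|<t\}.
\]
This is the open ellipse with semi-axes $\sqrt{1+t^2}$ and $t$. Fix $q\in(1,\sqrt2)$ and $r\in(0,1/4)$ with
\begin{equation}\label{qr}
\kappa q^2+2qr\le1 .
\end{equation}
Let $\mathcal P(t)$ be the statement that each $T_j$ has a bounded continuation to $X_j(E_{qt},rt)$. When it holds, let $K(t)$ be the largest of the $N$ suprema.

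As $t\to0$, the closure of $X_j(E_{qt},rt)$ shrinks to the circle $S\cap P_j$. By \eqref{zone}, this circle lies in the open set $X_l(D_1,4)$ for all $l\ne j$. So Lemma \ref{lem start} and $(*)$ give $\mathcal P(t_0)$ for some $t_0>0$ depending only on $e_1,\dots,e_N$.

We now show that $\mathcal P(t)$ implies $\mathcal P(qt)$ for $t\ge t_0$. The distance from $E_t$ to the complement of $E_{qt}$ is $\sqrt{1+q^2t^2}-\sqrt{1+t^2}$. Hence there is $a\le\min\{r,t_0\}$ such that, for \emph{all} $t\ge t_0$,
\[
\diam E_t\le t/a,\qquad\dist(E_t,\CC\setminus E_{qt})\ge at,\qquad1+4t\le t/a .
\]
We require $\delta\le\delta_a$. By Lemma \ref{lem wide}, $\mathcal P(t)$ gives a continuation of each $T_l$ to $X_l(E_t,t/a)$, bounded by $\max\{K(t),Ce^{Ct}\}$. We claim that
\begin{equation}\label{incl}
X_j(E_{q^2t},qrt)\subset X_l(E_t,t/a)\qquad(l\ne j).
\end{equation}

Let $\zeta=ze_j+sw_j+y$ belong to the left-hand side. Since $|s^2-(1-z^2)|\le|y|^2$, one square root $s_0$ of $1-z^2$ satisfies $|s-s_0|\le|y|$. Thus $|\zeta-\zeta_0|<2qrt$, where
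\[
\zeta_0=ze_j+s_0w_j=\cos\theta\,e_j+\sin\theta\,w_j,\qquad|\sinh\IM\theta|<q^2t .
\]
We have $\zeta_0\cdot e_l=\kappa_{jl}\cos(\theta-\theta_{jl})$, with $0\le\kappa_{jl}<\kappa$ and $\theta_{jl}$ real. Therefore $\zeta_0\cdot e_l\in\kappa E_{q^2t}\subset\kappa q^2E_t$. Since $E_t$ is convex and contains the disc $\{|z|<t\}$, \eqref{qr} gives
\[
\zeta\cdot e_l\in\kappa q^2E_t+2qrE_t\subset E_t .
\]
Also $|\zeta|<\sqrt{1+2q^4t^2}+t\le1+4t\le t/a$. This proves \eqref{incl}.

By \eqref{incl} and $(*)$, $\mathcal P(qt)$ holds and
\[
K(qt)\le N\max\{K(t),Ce^{Ct}\}.
\]
By induction, $K(q^\nu t_0)\le N^\nu\max\{K(t_0),C\exp(Cq^\nu t_0)\}$ for all $\nu\ge0$. The set $X_j(E_{qt},rt)$ contains $Q\cap\{|\zeta|<rt\}$. So the continuations define holomorphic functions $F_j$ on $Q$, of exponential type.

Their sum vanishes on $S$ near $w_1$, and hence on the connected manifold $Q$. Finally, a point $\xi+i\eta$ of $W_j$ lies in $Q$ exactly when $\xi\perp\eta$ and $|\xi|^2=1+|\eta|^2$. Thus $Q\cap W_j$ is a bundle of $(d-2)$-spheres over a convex cone, and it is connected. By \eqref{agree}, $F_j=\hat f_j$ on all of it.
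\end{proof}

\subsection{Proof of Theorem \ref{teo dark}}\label{sec34}
By Lemma \ref{lem source}, there are $g_j\in C_0^\infty(\RR^d)$ with $\hat g_j=F_j$ on $Q$. Since $\sum F_j=0$, we may choose $g_N$ so that $\sum g_j=0$. The function $\hat f_j-\hat g_j$ satisfies \eqref{PW}, with a larger $A$, and vanishes on $Q\cap W_j$. Therefore
\[
G_j(\zeta)=\frac{\hat f_j(\zeta)-\hat g_j(\zeta)}{1-\zeta\cdot\zeta}
\]
is holomorphic in $W_j$.

Let $\eta\ne0$ satisfy $\eta\cdot e_j\le-4\delta|\eta|$, and let $\zeta=\xi+i\eta$. The disc of the points $\zeta+\tau e_j$ with $|\tau|\le\delta\min\{1,|\eta|\}$ lies in $W_j$. By the division inequality \eqref{division} on this disc,
\[
|G_j(\xi+i\eta)|\le C_M(1+|\xi|)^{-M}(1+|\eta|^{-m-d-2})e^{A|\eta|}.
\]
By Cauchy's theorem, the smooth function
\[
u_j(x)=(2\pi)^{-d}\int_{\RR^d}e^{ix\cdot(\xi+i\eta)}G_j(\xi+i\eta)\,d\xi
\]
does not depend on the choice of such an $\eta$. It satisfies $(\Delta+1)u_j=f_j-g_j$ and
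\[
|u_j(x)|\le C(1+|\eta|^{-m-d-2})e^{A|\eta|-x\cdot\eta}.
\]
The choice $\eta=-e_j/(1+|x|)$ shows that $u_j$ grows at most polynomially. If $x\notin C_j^{8\delta}$, take $\eta$ to be a positive multiple of $x/|x|-e_j$. Then $\eta\cdot e_j\le-4\delta|\eta|$ and $x\cdot\eta\ge4\delta|x||\eta|$. Letting $|\eta|\to\infty$, we get $u_j(x)=0$ when $|x|>A/(4\delta)$.

Thus $v=u-\sum u_j$ is a tempered solution of \eqref{free} in all of $\RR^d$, and $v=u$ in $\Omega'=\Omega_{8\delta,R_1}$ for some $R_1>R_0$. In particular, $v$ is non-radiating in $\Omega'$. We show that $v=0$.

Let $\xi_0\in S$, and let $\varphi\in\Sch$ have its Fourier transform supported in a small ball about $\xi_0$. Consider
\[
\psi^\pm=-i\int_0^{\pm\infty}e^{it(1+\Delta)}\varphi\,dt .
\]
These are the convolutions of $\varphi$ with the outgoing and the incoming fundamental solution of $\Delta+1$. So $(\Delta+1)\psi^\pm=\varphi$, and all derivatives of $\psi^\pm$ are $O(|x|^{(1-d)/2})$. By non-stationary phase, they decrease rapidly in closed cones disjoint from $\pm\supp\hat\varphi$, with the corresponding sign.

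No two of the cones $C_j^{8\delta}$ contain opposite directions. So, for one choice of sign, $\pm\xi_0$ lies in none of them. With this sign, and if the ball is small enough, there is a cut-off $\beta$ in $\Omega'$ such that $(1-\beta)\psi^\pm\in\Sch$. Then $\beta\psi^\pm$ is a test wave in $\Omega'$, and
\[
\langle v,\varphi\rangle=\langle v,(\Delta+1)(\beta\psi^\pm)\rangle+\langle(\Delta+1)v,(1-\beta)\psi^\pm\rangle=0 .
\]
Hence $\hat v$ vanishes near $-\xi_0$. Since $\xi_0$ is arbitrary and $\supp\hat v\subset S$, we obtain $v=0$. So $u=0$ in $\Omega'$. By analyticity, the original distribution $u$ vanishes in the connected set $\Omega$, and the proof is complete.

\section{The positive spectrum is absolutely continuous}\label{sec4}
Theorem \ref{teo dark} excludes more than eigenvalues, because the generalized eigenfunctions that carry singular spectrum are non-radiating. The expansion used below is classical \cite{Be}, and links between the size of generalized eigenfunctions and the spectral type are studied in \cite{KL}. We keep the assumptions of Theorem \ref{teo dark}.

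\begin{theorem}\label{teo ac}
Let $\cA$ be a self-adjoint operator in a separable Hilbert space $\mathcal H$. Let $J:\mathcal H\to L^2(\Omega)$ be bounded, with $J\cA\Phi=-\Delta J\Phi$ in $\mathcal D'(\Omega)$ for all $\Phi$ in the domain of $\cA$. If the spectral measure of a vector $\Phi$ is singular and carried by $(0,\infty)$, then $J\Phi=0$.
\end{theorem}

\begin{proof}
Let $\Pi$ be the spectral family of $\cA$ and $\nu$ the spectral measure of $\Phi$. We may assume that $\Phi=\Pi(I)\Phi$ for a compact interval $I\subset(0,\infty)$. Put
\[
I_\epsilon=(\lambda-\epsilon,\lambda+\epsilon),\qquad\Phi_{\lambda,\epsilon}=\Pi(I_\epsilon)\Phi/\nu(I_\epsilon).
\]
Since $\nu$ is singular, $\nu(I_\epsilon)/\epsilon\to\infty$ as $\epsilon\to0$ for $\nu$-almost every $\lambda$ \cite[Ch.~7]{Ru2}. For such $\lambda$,
\begin{equation}\label{quasi}
\|\Phi_{\lambda,\epsilon}\|=o(\epsilon^{-1/2}),\qquad\|(\cA-\lambda)\Phi_{\lambda,\epsilon}\|=o(\epsilon^{1/2}).
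\end{equation}

Suppose that $T\Pi(I)$ is a Hilbert--Schmidt operator into a Hilbert space $\mathcal G$. Then $g\mapsto Tg(\cA)\Phi$ is Hilbert--Schmidt on $L^2(\nu)$, so it is given by a kernel $\lambda\mapsto U_\lambda$ in $L^2(\nu;\mathcal G)$. By Lebesgue's differentiation theorem,
\begin{equation}\label{expansion}
T\Phi_{\lambda,\epsilon}\to U_\lambda\quad\text{for $\nu$-a.e. }\lambda,\qquad T\Phi=\int U_\lambda\,d\nu .
\end{equation}

We extend functions on $\Omega$ by zero and take $T=(1+|x|^2)^{-d}(1-\Delta)^{-d}J$. It follows that $u_\epsilon=J\Phi_{\lambda,\epsilon}$ converges in $\Sch'$ to some $u_\lambda$ for $\nu$-a.e. $\lambda$, and that $J\Phi=\int u_\lambda\,d\nu$ weakly. Let $\psi$ be a test wave for $k^2=\lambda$. By \eqref{cutoff} with $R=1/\epsilon$ and by \eqref{quasi},
\[
\langle u_\epsilon,(\Delta+\lambda)\psi\rangle=\langle J(\lambda-\cA)\Phi_{\lambda,\epsilon},\psi_{1/\epsilon}\rangle+O(\epsilon^{1/2})\|u_\epsilon\|_2\longrightarrow0 .
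\]
So $u_\lambda$ is non-radiating, and it vanishes in $\Omega$ by Theorem \ref{teo dark}. Hence $J\Phi=0$.
\end{proof}

\begin{corollary}\label{cor ac}
{\rm(i)} Let $n$, $1/n$ and $V$ be real and bounded, with $n=1$ and $V=0$ in $\Omega$. Then $n^{-2}(-\Delta+V)$, acting in $L^2(\RR^d,n^2dx)$, has purely absolutely continuous spectrum in $(0,\infty)$.

{\rm(ii)} Let $d=3$. Let $\varepsilon,\mu$ be bounded, uniformly positive, real symmetric matrix functions, equal to the identity in $\Omega$. Consider the Maxwell operator
\[
\cM(\mathbf E,\mathbf H)=(i\varepsilon^{-1}\curl\mathbf H,\,-i\mu^{-1}\curl\mathbf E),
\]
which is self-adjoint for the energy norm. Assume unique continuation: for real $\lambda\ne0$, an $L^2_{loc}(\RR^3)$ solution of $\cM U=\lambda U$ that vanishes in $\Omega$ is zero. Then the spectrum of $\cM$ in $\RR\setminus\{0\}$ is purely absolutely continuous.
\end{corollary}

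Unique continuation holds for locally Lipschitz coefficients \cite{NW}; see \cite{BCT} for piecewise regular ones.

\begin{proof}
In case (i) let $J$ be the restriction to $\Omega$. In case (ii) let $\cA=\cM^2$ on $(\ker\cM)^\perp$. Fields in this space satisfy $\dive\varepsilon\mathbf E=\dive\mu\mathbf H=0$, so $\cA$ acts as $-\Delta$ in $\Omega$. We let $J$ be the restriction to $\Omega$ of any one of the six components. In both cases Theorem \ref{teo ac} shows that every vector with singular spectral measure in the range considered vanishes in $\Omega$.

Let $\Phi$ be such a vector, with spectrum in a compact interval $I$ of that range. Define $\Pi$ and $\Phi_{\lambda,\epsilon}$ as above, using $\cM$ itself in case (ii). All the $\Phi_{\lambda,\epsilon}$ vanish in $\Omega$. By Lemma \ref{lem HS}, \eqref{expansion} holds when $T$ is the restriction to any ball. So for $\nu$-a.e. $\lambda$ the $\Phi_{\lambda,\epsilon}$ converge in $L^2_{loc}$ to a function $U_\lambda$ that vanishes in $\Omega$. By \eqref{quasi}, $U_\lambda$ solves the eigenvalue equation. Unique continuation gives $U_\lambda=0$, and therefore $\Phi=0$.
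\end{proof}

\section{Opposite directions and planar junctions admit trapped modes}\label{sec5}
We now show that the preceding results fail if two directions are opposite, or if $d=2$.

\begin{theorem}\label{teo counter}
Let $k>0$. In each of the following situations there is a smooth bounded function $n$, with $\inf n>0$, for which $\Delta u+k^2n^2u=0$ has a nontrivial solution $u\in H^2(\RR^d)$.

{\rm(i)} $d\ge2$, and $n=1$ outside a straight circular cylinder.

{\rm(ii)} $d=2$, and $n=1$ outside a bounded set and three half-strips at angles of $2\pi/3$. Far from the junction, $n$ is periodic along each half-strip. The solution decays exponentially, and $\sup|n-1|$ can be made arbitrarily small.
\end{theorem}

Part (ii) should be compared with \cite{ABFH}, which excludes trapped modes for the same junction when the guides are straight. As in the example of von Neumann and Wigner \cite{vNW}, we prescribe the solution and read off the coefficient. The following lemma takes care of the zeros of the solution.

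\begin{lemma}\label{lem correct}
Let $u_0,n_0$ be smooth and real, and put $f=(\Delta+k^2n_0^2)u_0$. Suppose that, for a positive function $\varpi$ and some $\tau\in(0,1)$, we have on $\supp f$
\[
|u_0|+|\nabla u_0|\ge c\varpi,\qquad|\de^\alpha u_0|\le C\varpi,\qquad|\de^\alpha f|\le C\tau\varpi\qquad(|\alpha|\le3).
\]
Define, with the value $0$ outside $\supp f$,
\[
h=\frac f{u_0^2+|\nabla u_0|^2},\qquad g=-\frac{hu_0}2,\qquad
V=hu_0-\nabla h\cdot\nabla u_0+\Delta g+|\nabla g|^2 .
\]
Then $u=e^gu_0$ solves $\Delta u+(k^2n_0^2-V)u=0$. Moreover $|g|+|V|\le C'\tau$, where $C'$ depends only on $c$, $C$ and $d$.
\end{lemma}

\begin{proof}
We have $2\nabla g\cdot\nabla u_0=-f+hu_0^2-u_0\nabla h\cdot\nabla u_0$. The equation follows by inserting this into
\[
\Delta u=e^g\big[\Delta u_0+2\nabla g\cdot\nabla u_0+(\Delta g+|\nabla g|^2)u_0\big].
\]
The bounds are immediate from the definitions.
\end{proof}

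For small $\tau$ we can then take $n^2=n_0^2-V/k^2$, provided that $n_0\ge1$.

\subsection{Proof of Theorem \ref{teo counter}(i)}
Write $x=(y,z)\in\RR^{d-1}\times\RR$. Let $p(y)\ge0$ be smooth, nonzero and supported in $\{|y|\le1\}$. For $b>k$ put $\phi_b=(-\Delta_y+b^2-k^2)^{-1}p$, which is positive. Let $\vartheta\ge0$ be a nonzero function in $\Sch(\RR)$ with $\supp\hat\vartheta\subset[-1,1]$, and let $B=\vartheta*(1+t^2)^{-1}$. Then $B(t)\ge c(1+t^2)^{-1}$, and all derivatives of $B$ are $O((1+t^2)^{-1})$.

Fix $b=2k$. For small $\tau$ set
\[
u_0=\frac1{2\pi}\RE\int\phi_{b+\tau\sigma}(y)\,e^{i(b+\tau\sigma)z}\hat B(\sigma)\,d\sigma,\qquad
k^2n_0^2=k^2+\frac p{\phi_b},\qquad\varpi=\frac1{1+\tau^2z^2}.
\]
By Plancherel's theorem $u_0\in L^2(\RR^d)$, and $(\Delta+k^2)u_0=-p(y)B(\tau z)\cos bz$.

The function $\sigma\mapsto(\phi_{b+\tau\sigma}(y)-\phi_b(y))\hat\vartheta(\sigma)$ and its $y$-derivatives are $O(\tau)$ in $\Sch(\RR)$, uniformly for $|y|\le1$. Hence
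\[
u_0-\phi_b(y)B(\tau z)\cos bz=O(\tau\varpi)\qquad(|y|\le1),
\]
and the same holds for its derivatives. The function $f$ of Lemma \ref{lem correct} is $p/\phi_b$ times this difference. Also $|u_0|+|\de_zu_0|\ge c\varpi$ for $|y|\le1$ when $\tau$ is small. The lemma now gives $n$ and a nontrivial $u\in L^2$, which belongs to $H^2$ by the equation.

\subsection{Proof of Theorem \ref{teo counter}(ii)}
Indices are taken modulo $3$. Let $e_j=(\cos\frac{2\pi j}3,\sin\frac{2\pi j}3)$, and let $e_j^\perp=(e_{j+1}-e_{j-1})/\sqrt3$ be its rotation by a right angle. For small $\tau>0$ put
\[
\theta_j=\sqrt{k^2+\tau^2}\;e_j^\perp\cdot x,\qquad U_j=e^{\tau e_j\cdot x}\cos\theta_j,\qquad
\varpi=\min_je^{\tau e_j\cdot x}\le e^{-\tau|x|/2}.
\]
Each $U_j$ solves \eqref{free}, and $\theta_1+\theta_2+\theta_3=0$. The minimum in $\varpi$ is attained at $j$ on the sector $\{\theta_{j+1}\ge0,\ \theta_{j-1}\le0\}$.

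Choose a smooth nondecreasing function $b$, equal to $0$ on $(-\infty,-1/\tau]$ and to $1$ on $[0,\infty)$, such that $b'$ is supported in $\{|\sin t|\ge1/2\}$ and each derivative of $b$ of positive order is $O(\tau)$. For $b'$ one can take a normalized sum of about $1/(\pi\tau)$ translates of a fixed bump. Set
\[
\chi_j=b(\theta_{j+1})\,b(-\theta_{j-1}),\qquad u_0=\sum_j\chi_jU_j,\qquad n_0=1 .
\]
The amplitudes $a_j=\chi_je^{\tau e_j\cdot x}$ are nonnegative and satisfy $\varpi\le\max_ja_j\le e^{\sqrt3/k}\varpi$. So the derivatives of $u_0$ are $O(\varpi)$. Those of
\[
f=\sum_j(2\nabla\chi_j\cdot\nabla U_j+U_j\Delta\chi_j)
\]
are $O(\tau\varpi)$. On $\supp f$ we have $\max_j|\sin\theta_j|\ge1/2$. Moreover
\[
u_0=\sum_ja_j\cos\theta_j,\qquad\nabla u_0=-k\sum_ja_j\sin\theta_j\,e_j^\perp+O(\tau\varpi).
\]

We claim that these two sums cannot vanish together if the $a_j\ge0$ are not all zero, the $\sin\theta_j$ are not all zero, and $\sum\theta_j=0$. If the second sum vanishes, the three numbers $a_j\sin\theta_j$ have a common value $c_0$.

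Suppose $c_0\ne0$. Then the first sum is $c_0\sum\cot\theta_j$. From $\sum\theta_j=0$ we get $\sum_{j<l}\cot\theta_j\cot\theta_l=1$, so $(\sum\cot\theta_j)^2\ge2$.

Suppose $c_0=0$. At most one $\sin\theta_j$ is zero, since otherwise all three would be. So exactly one $a_j$ is nonzero, and the first sum is $\pm a_j$. This proves the claim.

By compactness, $|u_0|+|\nabla u_0|\ge c\varpi$ on $\supp f$ for small $\tau$, with $c$ independent of $\tau$. Lemma \ref{lem correct} gives $n=1+O(\tau)$ and a nontrivial solution $u=O(\varpi)$.

Outside a bounded set, $\supp f$ lies in the half-strips $\{|\theta_j|\le1/\tau,\ e_j\cdot x>0\}$. Far along the $j$-th one,
\[
u_0=b(\theta_j)U_{j-1}+b(-\theta_j)U_{j+1}.
\]
Translation by $\ell e_j$, with $\ell=4\pi/\sqrt{3(k^2+\tau^2)}$, multiplies this function by $e^{-\tau\ell/2}$. The potential $V$ does not change when $u_0$ is multiplied by a constant. So $n$ is $\ell$-periodic there, and the proof is complete.

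\appendix
\section{Auxiliary lemmas}
If $p$ is a monic quadratic polynomial and $h$ is holomorphic near $\{|\tau|\le r\}$, then
\begin{equation}\label{division}
r^2|h(0)|\le\max_{|\tau|=r}|p(\tau)h(\tau)| .
\end{equation}
Indeed, each factor $\tau-c$ of $p$ has the same modulus on the circle as $(r^2-\bar c\tau)/r$, and the maximum principle applies after this replacement.

The next lemma is a form of M\"uller's characterization of far fields \cite{Mu}.

\begin{lemma}\label{lem source}
If $F$ is holomorphic on $Q$ and $|F(\zeta)|\le Ce^{C|\zeta|}$, then there is $g\in C_0^\infty(\RR^d)$ with $\hat g=F$ on $Q$.
\end{lemma}

\begin{proof}
In \eqref{comp}, the entire functions $F^{(0)}$ and $(1-z^2-y\cdot y)F^{(1)}$ are of exponential type. By \eqref{division} in the variable $z$, so is $F^{(1)}$. Hence $F$ is the restriction of an entire function of exponential type on $\CC^d$.

Let $F|_S=\sum Y_\nu$ be the expansion in spherical harmonics. Since $Y_\nu$ is orthogonal to the polynomials of degree less than $\nu$, Cauchy's inequalities give $\|Y_\nu\|_{L^2(S)}\le C_1^{\nu+1}/\nu!$. With $\phi_\nu(r)=r^{1-d/2}J_{\nu+d/2-1}(r)$, the Funk--Hecke formula reads
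\[
\int_Se^{-ir\omega\cdot\xi}\,Y_\nu(\omega)\,d\omega=(2\pi)^{d/2}(-i)^\nu\phi_\nu(r)Y_\nu(\xi),\qquad\xi\in S .
\]
Take $R=6C_1$ and $c_\nu^2=\int_0^R\phi_\nu^2\,r^{d-1}dr$. The power series of the Bessel functions gives $c_\nu\ge c(R/3)^\nu/\nu!$. So the series
\[
g_0(x)=(2\pi)^{-d/2}\sum_\nu i^\nu c_\nu^{-2}\phi_\nu(|x|)\,Y_\nu(x/|x|)
\]
converges in $L^2(B_R)$. Extended by zero, it satisfies $\hat g_0=F$ on $S$, and hence on $Q$. We take $g=\rho*g_0$, with $\rho$ as in \S\ref{sec31}.
\end{proof}

\begin{lemma}\label{lem HS}
Let $\Pi(I)$ be a spectral projection of one of the operators in Corollary \ref{cor ac}, where $I$ is compact and $0\notin I$. Then $\chi\Pi(I)$ is Hilbert--Schmidt for every $\chi\in C_0^\infty(\RR^d)$.
\end{lemma}

\begin{proof}
In the scalar case, $(1-\Delta)\Phi=n^2\cA\Phi+(1-V)\Phi$, where $\cA=n^{-2}(-\Delta+V)$. So if $\Pi(I)$ maps $L^2$ boundedly into $L^p$, with $2\le p<\infty$, it maps $L^2$ boundedly into $W^{2,p}$. After finitely many Sobolev embeddings it maps $L^2$ into $L^\infty$, which implies the claim.

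In the Maxwell case, use the identity
\[
(1+|\xi|^2)\,a\cdot\bar b=a\cdot\bar b+(\xi\cdot a)(\xi\cdot\bar b)+(\xi\times a)\cdot(\xi\times\bar b)
\]
with $a=\widehat{\varepsilon F}$ and $b=\hat F$. Since $\varepsilon$ is uniformly positive, Plancherel's theorem gives
\[
\|F\|_2\le C\big(\|F\|_{H^{-1}}+\|\dive\varepsilon F\|_{H^{-1}}+\|\curl F\|_{H^{-1}}\big),
\]
and similarly with $\mu$ in place of $\varepsilon$.

Apply this to $\chi\mathbf E$ and $\chi\mathbf H$, where $(\mathbf E,\mathbf H)=\Pi(I)\Phi$. Let $\chi_1\in C_0^\infty$ equal $1$ on $\supp\chi$. Since $\dive\varepsilon\mathbf E=\dive\mu\mathbf H=0$, the norm of $\chi\Pi(I)\Phi$ is bounded by a finite sum of terms
\[
\|\iota\,b\,\chi_1\Pi(I)\Phi\|_{H^{-1}}\qquad\text{and}\qquad\|\iota\,b\,\chi_1\Pi(I)\,\cM\Pi(I)\Phi\|_{H^{-1}} .
\]
Here the $b$ are bounded matrix multipliers, and $\iota$ is the embedding of the $L^2$ functions supported in a fixed ball into $H^{-1}(\RR^3)$. The singular values of $\iota$ are $O(j^{-1/3})$, so $\iota$ belongs to the Schatten class of order $4$. Hence $\chi\Pi(I)$ belongs to that class for every $\chi$. Applying this to $\chi_1$ in the same bound, we conclude that $\chi\Pi(I)$ is Hilbert--Schmidt.
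\end{proof}

\begin{thebibliography}{99}
\bibitem{ABFH} S. Al Humaikani, A.-S. Bonnet-Ben Dhia, S. Fliss and C. Hazard, {\em A Rellich-type theorem for the Helmholtz equation in a junction of stratified media}, arXiv:2504.17345.
\bibitem{BCT} J. M. Ball, Y. Capdeboscq and B. Tsering-Xiao, {\em On uniqueness for time harmonic anisotropic Maxwell's equations with piecewise regular coefficients}, Math. Models Methods Appl. Sci., 22 (2012).
\bibitem{Be} Yu. M. Berezanskii, {\em Expansions in Eigenfunctions of Selfadjoint Operators}, AMS, 1968.
\bibitem{BM} A. Black and T. Malinovitch, {\em Scattering for Schr\"odinger operators with conical decay}, arXiv:2210.10596.
\bibitem{BDHC} A.-S. Bonnet-Ben Dhia, G. Dakhia, C. Hazard and L. Chorfi, {\em Diffraction by a defect in an open waveguide: a mathematical analysis based on a modal radiation condition}, SIAM J. Appl. Math., 70 (2009).
\bibitem{BFHT} A.-S. Bonnet-Ben Dhia, S. Fliss, C. Hazard and A. Tonnoir, {\em A Rellich type theorem for the Helmholtz equation in a conical domain}, C. R. Math. Acad. Sci. Paris, 354 (2016), pp. 27--32.
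\bibitem{BGH} A.-S. Bonnet-Ben Dhia, B. Goursaud and C. Hazard, {\em Mathematical analysis of the junction of two acoustic open waveguides}, SIAM J. Appl. Math., 71 (2011).
\bibitem{CM} G. Ciraolo and R. Magnanini, {\em A radiation condition for uniqueness in a wave propagation problem for 2-D open waveguides}, arXiv:0710.1950.
\bibitem{EM} C. L. Epstein and R. Mazzeo, {\em Solving the scattering problem for open wave-guide networks, III: Radiation conditions and uniqueness}, Pure Appl. Anal., 8 (2026), pp. 641--680.
\bibitem{EMQV} C. L. Epstein, R. Mazzeo, S. Quinn and A. Vasy, {\em Radiation conditions and uniqueness theorems for open wave-guide networks}, arXiv:2610.20891.
\bibitem{Ha} C. Hazard, {\em On the absence of trapped modes in locally perturbed open waveguides}, IMA J. Appl. Math., 80 (2015).
\bibitem{Ho1} L. H\"ormander, {\em Lower bounds at infinity for solutions of differential equations with constant coefficients}, Israel J. Math., 16 (1973), pp. 103--116.
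\bibitem{Ho2} L. H\"ormander, {\em The Analysis of Linear Partial Differential Operators III}, Springer, 1985.
\bibitem{KL} A. Kiselev and Y. Last, {\em Solutions, spectrum, and dynamics for Schr\"odinger operators on infinite domains}, Duke Math. J., 102 (2000), pp. 125--150.
\bibitem{Li} W. Littman, {\em Decay at infinity of solutions to partial differential equations with constant coefficients}, Trans. Amer. Math. Soc., 123 (1966), pp. 449--459.
\bibitem{Mu} C. M\"uller, {\em Radiation patterns and radiation fields}, J. Rational Mech. Anal., 4 (1955), pp. 235--246.
\bibitem{MS} M. Murata and Y. Shibata, {\em Lower bounds at infinity of solutions of partial differential equations in the exterior of a proper cone}, Israel J. Math., 31 (1978).
\bibitem{vNW} J. von Neumann and E. Wigner, {\em \"Uber merkw\"urdige diskrete Eigenwerte}, Phys. Z., 30 (1929), pp. 465--467.
\bibitem{NW} T. Nguyen and J.-N. Wang, {\em Quantitative uniqueness estimate for the Maxwell system with Lipschitz anisotropic media}, Proc. Amer. Math. Soc., 140 (2012), pp. 595--605.
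\bibitem{Re} F. Rellich, {\em \"Uber das asymptotische Verhalten der L\"osungen von $\Delta u+\lambda u=0$ in unendlichen Gebieten}, Jber. Deutsch. Math.-Verein., 53 (1943), pp. 57--65.
\bibitem{Ru1} W. Rudin, {\em Lectures on the Edge-of-the-Wedge Theorem}, CBMS Regional Conf. Ser. in Math. 6, AMS, 1971.
\bibitem{Ru2} W. Rudin, {\em Real and Complex Analysis}, 3rd ed., McGraw-Hill, 1987.
\bibitem{Va} A. Vasy, {\em Propagation of singularities in three-body scattering}, Ast\'erisque, 262 (2000).
\bibitem{Ve} E. V. Vesalainen, {\em Rellich type theorems for unbounded domains}, arXiv:1401.4531.
\bibitem{We} R. Weder, {\em Absence of eigenvalues of the acoustic propagator in deformed wave guides}, Rocky Mountain J. Math., 18 (1988).
\end{thebibliography}

\end{document}
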